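\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dto}{\downarrow}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\begin{document}

\begin{center}
{\LARGE\bf A necessary and sufficient condition\\[4pt] for the high resolution formula\\[8pt] under Orlicz norm distortion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}\small
{\slshape\bfseries Summary.}
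We characterize the distributions on $\IR^d$ that obey the high resolution quantization formula of Dereich and Vormoor. The criterion involves only the masses of disjoint balls. For power losses it is a necessary and sufficient condition for Zador's formula. We prove both the formula and the criterion for rectifiable distributions of any dimension $m\le d$ and for an arbitrary norm. As an application, an integral test identifies all moment conditions that imply the formula in $\IR^d$.
\end{quote}

\section{Introduction}

Let $E=(\IR^d,\|\cdot\|)$ be a normed space and let $X$ be an $E$-valued random vector with law $\mu$. A \emph{codebook} is a finite non-empty set $\cC\subset E$, and $d(x,\cC)$ is the distance from $x$ to $\cC$. Throughout, $\vphi:[0,\infty)\to[0,\infty)$ is increasing (in the weak sense), left continuous and not identically zero, with $\vphi(0+)=0$. We study the \emph{quantization error}
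$$
\delta(N|X,\vphi)=\inf_{|\cC|\le N}\ \inf\bigl\{s>0:\IE\,\vphi\bigl(d(X,\cC)/s\bigr)\le1\bigr\}
$$
as $N\to\infty$. For $\vphi(t)=t^p$ this is the usual $L^p$-quantization error.

In the $L^p$-case, $N^{1/d}\delta(N|X,\vphi)$ converges to an explicit constant if $X$ has a finite moment of some order larger than $p$. This is Zador's formula, see \cite{Zad,BW} and \cite[Theorem 6.2]{GL}. A finite $p$-th moment does not suffice \cite[Example 6.4]{GL}. Dereich and Vormoor \cite[Theorem 1.1]{DV} treated general $\vphi$. They showed that $N^{1/d}\delta(N|X,\vphi)\to I^{1/d}$, where $I$ is the value of a point allocation problem, provided that $\IE\,\Psi(\|X\|)<\infty$ for a function $\Psi$ satisfying a growth condition (G).

Later work on the hypothesis has concentrated on power losses. El Nmeir, Luschgy and Pag\`es \cite{ELP} obtained the order $N^{-1/d}$ under a logarithmic moment condition. Luschgy and Pag\`es \cite{LP} proved that the $p$-th moment suffices for certain radial laws (see also the account in \cite{BP}). Sufficient moment conditions are known on Riemannian manifolds \cite{AI} and Carnot groups \cite{DI}. The closest result to ours is due to Ayd{\i}n \cite{Ay}. He proved Zador's formula for $m$-rectifiable measures in Euclidean space under the assumption of \emph{$(p,m)$-quantizability}, which asks that submeasures of small mass have small upper quantization coefficients. He also pointed out that for other norms the constant should depend on the tangent space.

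All these conditions are sufficient ones. In this article we give a condition that is also necessary, and that can be read off from $\mu$ without solving any quantization problem. We know of no earlier criterion of this kind, even for $\vphi(t)=t^p$ and $m=d$.

We first describe the limit. Fix $m\in\{1,\dots,d\}$ and write $\cH^m$ for the Euclidean Hausdorff measure, so that $\cH^d$ is Lebesgue measure. We call $\mu$ \emph{$m$-rectifiable} if it is concentrated on a set
$$
S=\bigcup_{j\in\IN}f_j([0,1]^m),\qquad f_j:[0,1]^m\to E\text{ Lipschitz}.
$$
\emph{For $m=d$ every law has this property.} Let $\mu=\mu_c+\mu_s$ be the Lebesgue decomposition with respect to $\cH^m|_S$, let $h$ be the density of $\mu_c$, and let $T_x$ be the approximate tangent space of $S$ at $x$. For an $m$-dimensional subspace $T$ and a Euclidean unit cube $Q\subset T$, put
\begin{equation}\label{gbar}
\bar g_T(a)=\inf_{s>0}\ \inf_{\cC\subset E}\Bigl[\int_Q\vphi\bigl(d(x,\cC)/s\bigr)\,d\cH^m(x)+a\,s^m|\cC|\Bigr],\qquad a>0.
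\end{equation}
The choice of $Q$ will turn out to be irrelevant. We set
\begin{equation}\label{defI}
L(\kappa)=\int\bar g_{T_x}\Bigl(\frac\kappa{h(x)}\Bigr)\,d\mu_c(x),\qquad I=\sup_{\kappa>0}\frac{L(\kappa)-1}{\kappa}\in[0,\infty].
\end{equation}

Next we describe the criterion. Balls $B(x,r)$ are closed balls of $E$ with $r>0$. A \emph{packing} is a finite family of balls $B(x_i,r_i)$ whose doubles $B(x_i,2r_i)$ are pairwise disjoint. For $s>0$ and $M\ge0$ let
$$
P^M_s(\mu)=\sup\sum_i\min\bigl\{s^m,\ \mu(B(x_i,r_i))\,\vphi(r_i/s)\bigr\},
$$
where the supremum runs over all packings with radii $r_i\ge Ms$, and let
$$
\Theta(\mu)=\lim_{M\to\infty}\ \limsup_{s\dto0}P^M_s(\mu)\in[0,\infty].
$$
We say that $\vphi$ satisfies (P) if $\vphi(t)/t^\alpha$ is increasing for some $\alpha>0$. All convex $\vphi$ and all powers satisfy (P). Our main result is as follows.

\begin{theo}\label{main}
Let $\mu$ be $m$-rectifiable, and consider the statement
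\begin{equation}\label{formula}
\lim_{N\to\infty}N^{1/m}\,\delta(N|X,\vphi)=I^{1/m}<\infty.
\end{equation}
\begin{enumerate}
\item One always has $\liminf_{N\to\infty}N^{1/m}\delta(N|X,\vphi)\ge I^{1/m}$. Moreover, $I>0$ if and only if $\mu_c(E)\sup\vphi>1$ (with $0\cdot\infty=0$).
\item If $\Theta(\mu)=0$, then \eqref{formula} holds.
\item Conversely, if \eqref{formula} holds, and if $I>0$ or $\vphi$ satisfies (P), then $\Theta(\mu)=0$.
\item For every $\vphi$, one has $\Theta(\mu)=0$ if and only if \eqref{formula} holds for each of the functions $c\vphi$, $c>0$, with the corresponding value of $I$.
\end{enumerate}
\end{theo}

\begin{remark}
\begin{itemize}
\item Let $m=d$. Substituting $\eta=s^d|\cC|$ in \eqref{gbar} gives $\bar g_E(a)=\inf_{\eta>0}[g(\eta)+a\eta]$, with $g$ as defined in \cite[Section 2]{DV}. So \eqref{defI} is the dual formula of \cite[Theorem 1.1]{DV}, and $I$ is the constant found there.
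\item For $\vphi(t)=t^p$ one has $\bar g_T(a)=\inf_{\eta>0}[q_T^p\eta^{-p/m}+a\eta]$, where $q_T=\inf_\cC|\cC|^{1/m}\|d(\cdot,\cC)\|_{L^p(\cH^m|_Q)}$. The limit then equals
$$
\Bigl(\int_S\bigl(q_{T_x}^p\,h(x)\bigr)^{m/(m+p)}\,d\cH^m(x)\Bigr)^{(m+p)/(mp)}.
$$
For the Euclidean norm, $q_T$ is Zador's constant of $\IR^m$ and this is the limit in \cite{Ay}. In that case $(p,m)$-quantizability turns out to be necessary as well (Remark \ref{re:quant}).
\end{itemize}
\end{remark}

Under (P) it suffices to count balls. Call $B(x,r)$ \emph{heavy} at scale $s$ if $\mu(B(x,r))\,\vphi(r/s)\ge s^m$. For $\vphi(t)=t^p$ this reads $r^p\mu(B(x,r))\ge s^{m+p}$. Let $H^M(s)$ be the supremum of the sizes of packings by heavy balls with radii at least $Ms$, and put
$$
\Theta^*(\mu)=\lim_{M\to\infty}\ \limsup_{s\dto0}s^mH^M(s).
$$

\begin{coro}\label{count}
Let $\mu$ be $m$-rectifiable and let $\vphi$ satisfy (P). Then $\delta(N|X,\vphi)=\mathcal O(N^{-1/m})$ if and only if $\Theta^*(\mu)<\infty$, and \eqref{formula} holds if and only if $\Theta^*(\mu)=0$.
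\end{coro}

If $\vphi$ is bounded, $\Theta(\mu)$ always vanishes (Remark \ref{re:bounded}). For unbounded $\vphi$, the next theorem gives the exact replacement for condition (G).

\begin{theo}\label{moment}
Let $m=d$, let $\vphi$ be unbounded, and put $\psi(u)=\sup\{t:\vphi(t)\le u\}$. Let $\Psi:[0,\infty)\to(0,\infty)$ be increasing. If
\begin{equation}\label{test}
\int_1^\infty\frac{t^{d-1}}{\psi(c\,\Psi(t))^d}\,dt<\infty\qquad\text{for some }c>0,
\end{equation}
then \eqref{formula} holds for every $X$ with $\IE\,\Psi(\|X\|)<\infty$. If \eqref{test} fails, there is an $X$ with $\IE\,\Psi(\|X\|)<\infty$ and $0<I<\infty$, but $\limsup_{N\to\infty}N^{1/d}\delta(N|X,\vphi)=\infty$.
\end{theo}

\begin{example}
Let $\beta>0$. For $\vphi(t)=t^p$, the function $\Psi(t)=1+t^p(\log_+t)^\beta$ passes the test if and only if $\beta>p/d$. This is the exponent in the rate estimate of \cite{ELP}, whereas \cite[Example 7.3]{DV} asks for $\beta>1+p/d$. For $\vphi(t)=\exp(t^\gamma)-1$, the function $\Psi(t)=\exp(t^\gamma(\log_+t)^\beta)$ passes if and only if $\beta>\gamma/d$, whereas \cite{DV} uses $\exp(t^{\tilde\gamma})$ with $\tilde\gamma>\gamma$. For $\vphi(t)=\log(1+t)$ one can take $\Psi=1+\vphi$. Example \ref{atoms} exhibits laws that satisfy \eqref{formula} but are not covered by any $\Psi$ passing the test.
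\end{example}

Our proofs replace the size constraint by a penalty for each codepoint, as was done for entropy constraints in \cite{GLL}. The result is a facility location problem. The greedy choice of balls in Section \ref{sec:pack} is modelled on Mettu and Plaxton \cite{MP}, and the idea of estimating the optimal cost through masses of balls appears in \cite{BCIS}. Kesseb\"ohmer, Niemann and Zhu \cite{KNZ} count heavy dyadic cubes to determine upper quantization dimensions. We need estimates that are exact up to constants and that do not assume a doubling property of $\vphi$.

The paper is arranged as follows. Section \ref{sec:first} introduces the penalized problem and solves it for uniform distributions. Section \ref{sec:compact} treats measures on compact sets of controlled size. In Section \ref{sec:pack} we compare the penalized cost with packings. In Section \ref{sec:general} we deduce that, for a general measure, the asymptotic cost exceeds $L$ by an amount comparable to $\Theta$. Section \ref{sec:alloc} restores the size constraint and proves Theorem \ref{main} and Corollary \ref{count}. Moment conditions are the subject of Section \ref{sec:moment}.

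We write $K^r=\{x:d(x,K)\le r\}$ and $P_s=P^0_s$. An \emph{$r$-net} of $K$ is a codebook $\cC$ with $K\subset\cC^r$. We denote by $L_A(\kappa)$ the integral in \eqref{defI} taken over $A$ only. The definitions of $L$, $P^M_s$ and $\Theta$ apply to any finite measure.

\section{First estimates for the penalized problem}\label{sec:first}

For a finite Borel measure $\nu$ and $s,\kappa>0$, let
$$
D_s(\nu,\cC)=\int\vphi\bigl(d(x,\cC)/s\bigr)\,d\nu(x),\qquad F_s(\nu,\kappa)=\inf_\cC\bigl[D_s(\nu,\cC)+\kappa s^m|\cC|\bigr].
$$
The cost $F_s$ is increasing in $\nu$ and in $\kappa$. Taking unions of codebooks shows that it is subadditive in $\nu$. For $c>0$,
\begin{equation}\label{scale}
F_s(c\nu,\kappa)=c\,F_s(\nu,\kappa/c),\qquad F_s(\nu,c\kappa)\le(1\vee c)\,F_s(\nu,\kappa).
\end{equation}
If $\Phi:E\to E$ is $\theta$-Lipschitz with $\theta\ge1$, then the codebooks $\Phi(\cC)$ show that the image measure satisfies
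\begin{equation}\label{lip}
F_{\theta s}(\Phi_*\nu,\kappa)\le\theta^mF_s(\nu,\kappa).
\end{equation}

A compact set $K$ is called \emph{thin} if there is a constant $c_K$ such that $K$ has an $r$-net with at most $c_Kr^{-m}$ points for every $r\in(0,1]$. Lipschitz images of $[0,1]^m$ are thin, and so are finite unions and compact subsets of thin sets. For $m=d$ all compact sets are thin. The device of adding a net to a codebook, used in the next lemma, is taken from \cite{GL,DV}.

\begin{lemma}\label{thin}
Let $\nu,\nu'$ be concentrated on a thin set $K$, and let $0<Ms\le1$. Then
\begin{align}
F_s(\nu,\kappa)&\le\vphi(M)\,\nu(K)+\kappa c_KM^{-m},\label{t1}\\
|F_s(\nu,\kappa)-F_s(\nu',\kappa)|&\le\vphi(M)\,\|\nu-\nu'\|_{TV}+\kappa c_KM^{-m},\label{t2}
\end{align}
and every codebook $\cC$ satisfies
\begin{equation}\label{t3}
D_s(\nu,\cC)+\kappa s^m|\cC\cap K^{Ms}|\ge F_s(\nu,\kappa)-\kappa c_KM^{-m}.
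\end{equation}
If $\nu_1,\dots,\nu_n$ are concentrated on pairwise disjoint thin sets, then
\begin{equation}\label{t4}
\lim_{s\dto0}\Bigl[F_s\Bigl(\sum_j\nu_j,\kappa\Bigr)-\sum_jF_s(\nu_j,\kappa)\Bigr]=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be an $Ms$-net of $K$ with $s^m|\mathcal N|\le c_KM^{-m}$. For any codebook containing $\mathcal N$, the integrand of $D_s$ is at most $\vphi(M)$ on $K$. This gives \eqref{t1} and \eqref{t2}.

Put $\cC'=(\cC\cap K^{Ms})\cup\mathcal N$. Points of $\cC\setminus K^{Ms}$ are at distance more than $Ms$ from $K$, so $d(x,\cC')\le d(x,\cC)$ for $x\in K$. This gives \eqref{t3}.

For fixed $M$ and small $s$, the $Ms$-neighbourhoods of finitely many disjoint compact sets are disjoint. Summing \eqref{t3} bounds the bracket in \eqref{t4} below by a constant multiple of $-M^{-m}$. The bracket is non-positive by subadditivity, and $M$ is arbitrary.
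\end{proof}

Fix an $m$-dimensional subspace $T$ and a closed unit cube $Q\subset T$.

\begin{propo}\label{unif}
One has $\lim_{s\dto0}F_s(\cH^m|_Q,a)=\bar g_T(a)$. The function $\bar g_T$ is increasing and concave, with
$$
\bar g_T(0+)=0,\qquad\lim_{a\to\infty}\bar g_T(a)/a=0,\qquad\lim_{a\to\infty}\bar g_T(a)=\sup\vphi.
$$
\end{propo}

\begin{proof}
Let $u(s)=F_s(\cH^m|_Q,a)$, so that $\bar g_T(a)=\inf_su(s)$. By scaling,
\begin{equation}\label{cube}
F_s(\cH^m|_{x+\ell Q},a)=\ell^m\,u(s/\ell),\qquad x\in T,\ \ell>0.
\end{equation}
Fix $t>0$ and cover $Q$ by $\lceil t/s\rceil^m$ cubes of side $s/t$. Subadditivity gives $u(s)\le\lceil t/s\rceil^m(s/t)^mu(t)$. Hence $\limsup_{s\dto0}u(s)\le u(t)$, which proves the first claim.

As an infimum of increasing affine functions, $\bar g_T$ is increasing and concave. By \eqref{t1},
\begin{equation}\label{gup}
\bar g_T(a)\le\vphi(M)+a\,c_QM^{-m}\qquad\text{for all }M>0.
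\end{equation}
This yields the first two limits, and it is clear that $\bar g_T\le\sup\vphi$. Finally, choose $v$ such that $\cH^m(T\cap B(y,\rho))\le v\rho^m$ for all balls of $E$. Then for every $r>0$,
\begin{equation}\label{glow}
D_s(\cH^m|_Q,\cC)\ge\vphi(r)\,\bigl(1-v\,r^ms^m|\cC|\bigr).
\end{equation}
So $\bar g_T(a)\ge\vphi(r)$ as soon as $a\ge v\,r^m\vphi(r)$.
\end{proof}

\section{The compact case}\label{sec:compact}

We begin with densities on a subspace.

\begin{lemma}\label{flat}
If $u:T\to[0,\infty)$ is integrable and has bounded support, then
$$
\lim_{s\dto0}F_s(u\,\cH^m|_T,\kappa)=\int_{\{u>0\}}u\,\bar g_T(\kappa/u)\,d\cH^m.
$$
In particular, $\bar g_T$ does not depend on the choice of $Q$.
\end{lemma}

\begin{proof}
Put $\Gamma(t)=t\,\bar g_T(\kappa/t)$ and $\Gamma(0)=0$. By \eqref{gbar}, $\Gamma$ is increasing and concave, hence subadditive. So \eqref{gup} gives
$$
|\Gamma(t)-\Gamma(t')|\le\Gamma(|t-t'|)\le\vphi(M)|t-t'|+\kappa c_QM^{-m}.
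$$
Consider positive linear combinations $u'$ of indicators of finitely many disjoint cubes $x+\ell Q$. For these, the assertion follows from \eqref{scale}, \eqref{t4}, \eqref{cube} and Proposition \ref{unif}. If $u$ and $u'$ vanish outside a cube $K\subset T$, then \eqref{t2} gives
$$
\limsup_{s\dto0}\Bigl|F_s(u\,\cH^m|_T,\kappa)-\int_T\Gamma(u)\,d\cH^m\Bigr|\le2\vphi(M)\|u-u'\|_{L^1}+\kappa\,\frac{c_K+c_Q\cH^m(K)}{M^m}.
$$
Let first $u'\to u$ in $L^1$ and then $M\to\infty$. For the last claim, take for $u$ the indicator of another unit cube.
\end{proof}

For $\theta\ge1$, a \emph{$\theta$-map} is a bijection of $E$ such that it and its inverse are $\theta$-Lipschitz, both for $\|\cdot\|$ and for the Euclidean norm. It changes $\cH^m$ by a factor in $[\theta^{-m},\theta^m]$.

Suppose that a linear $\theta$-map $A$ sends $T$ onto $T'$, and let $J=\cH^m(AQ)$. Then $A_*(\cH^m|_Q)=J^{-1}\cH^m|_{AQ}$. Lemma \ref{flat} and \eqref{lip} give $\bar g_{T'}(aJ)\le\theta^m\bar g_T(a)$. By \eqref{scale} and symmetry,
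\begin{equation}\label{planes}
\theta^{-2m}\,\bar g_T\le\bar g_{T'}\le\theta^{2m}\,\bar g_T.
\end{equation}
Thus $(T,a)\mapsto\bar g_T(a)$ is continuous, and $L$ is well defined.

We need two facts from geometric measure theory. Both are trivial for $m=d$.
\begin{itemize}
\item[(R1)] Up to an $\cH^m$-null set, $S$ is covered by countably many $m$-dimensional $C^1$-submanifolds \cite[3.2.29]{Fed}. At $\cH^m$-almost every point $x\in S$ of such a manifold, its tangent space is $T_x$ \cite[3.2.19]{Fed}.
\item[(R2)] If $Z$ is a compact subset of a Lipschitz image of $[0,1]^m$, then its $m$-dimensional Minkowski content equals $\cH^m(Z)$ \cite[3.2.39]{Fed}. In particular, $\cH^m(Z)=0$ implies $\cH^d(Z^r)=o(r^{d-m})$ as $r\dto0$.
\end{itemize}

\begin{propo}\label{compact}
If $\mu$ is a finite $m$-rectifiable measure and $K$ is thin, then
$$
\lim_{s\dto0}F_s(\mu|_K,\kappa)=L_K(\kappa)<\infty.
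$$
\end{propo}

\begin{proof}
\emph{Singular pieces.} Let $Z$ be a compact $\cH^m$-null set contained in finitely many of the sets $f_j([0,1]^m)$. By (R2) and comparison of volumes, a maximal $r$-separated subset of $Z$ has $o(r^{-m})$ points. Taking $r=\eps s$ gives $\limsup_{s\dto0}F_s(\mu|_Z,\kappa)\le\vphi(\eps)\mu(Z)$ for every $\eps>0$. So $F_s(\mu|_Z,\kappa)\to0$.

\emph{Almost flat pieces.} Fix $\theta>1$. Take a point of one of the manifolds in (R1), with tangent space $T$, and let $\pi$ be the orthogonal projection onto $T$. Write the manifold locally as a graph over $T$ and apply a cut-off. Then a small neighbourhood $V$ of the point in the manifold lies in $\Phi(T)$, where
$$
\Phi(x)=x+f(\pi x),\qquad f\in C^1(T,T^\perp),
$$
and $\sup|Df|$ is as small as we wish. Since $\Phi^{-1}(x)=x-f(\pi x)$, we can arrange that $\Phi$ and all its differentials are $\theta$-maps.

Let $K'\subset V\cap S$ be compact with $\mu_s(K')=0$. The measure $\nu=(\Phi^{-1})_*(\mu|_{K'})$ lives on $T$. Its density is $(hJ1_{K'})\circ\Phi$, where the Jacobian factor $J$ takes values in $[\theta^{-m},\theta^m]$. By Lemma \ref{flat},
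$$
F_s(\nu,\kappa)\to\int_{K'}\bar g_T\bigl(\kappa/(hJ)\bigr)\,d\mu_c.
$$
By \eqref{scale} and \eqref{planes}, this limit is within a factor $\theta^{3m}$ of $L_{K'}(\kappa)$. Applying \eqref{lip} to $\Phi$ and $\Phi^{-1}$, we get
\begin{equation}\label{piece}
\theta^{-4m}L_{K'}(\kappa)\le\liminf_{s\dto0}F_s(\mu|_{K'},\kappa)\le\limsup_{s\dto0}F_s(\mu|_{K'},\kappa)\le\theta^{4m}L_{K'}(\kappa).
\end{equation}

\emph{Conclusion.} Countably many sets $V$ carry $\mu_c$, and an $\cH^m$-null subset of $S$ carries $\mu_s$. Let $\eps>0$. By inner regularity, $K$ contains one singular piece and finitely many almost flat pieces, pairwise disjoint, which together miss at most $\eps$ of the mass of $\mu|_K$. Let $A$ be the union of the almost flat pieces. By \eqref{t4} and \eqref{piece},
$$
\liminf_{s\dto0}F_s(\mu|_K,\kappa)\ge\theta^{-4m}L_A(\kappa).
$$
By subadditivity, \eqref{piece} and \eqref{t1},
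$$
\limsup_{s\dto0}F_s(\mu|_K,\kappa)\le\theta^{4m}L_K(\kappa)+\vphi(M)\eps+\kappa c_KM^{-m}.
$$
As $\eps\dto0$ we have $\mu_c(K\setminus A)\to0$, so $L_A(\kappa)\to L_K(\kappa)$ by Fatou's lemma. Now let $M\to\infty$ and $\theta\dto1$. The limit is finite by \eqref{t1}.
\end{proof}

\section{The packing estimate}\label{sec:pack}

The next bounds are non-asymptotic and need neither integrability nor rectifiability. Put $C_d=37^d+9^d$.

\begin{propo}\label{pack}
For every finite Borel measure $\nu$ on $E$ and every $s>0$,
$$
P_s(\nu)\le F_s(\nu,1)\qquad\text{and}\qquad F_{9s}(\nu,1)\le C_d\,P_s(\nu)+(9s)^m.
$$
\end{propo}

\begin{proof}
Take a packing and a codebook $\cC$. If $B(x_i,2r_i)$ contains a point of $\cC$, that point costs $s^m$. Otherwise $d(\cdot,\cC)\ge r_i$ on $B(x_i,r_i)$, and this ball contributes at least $\nu(B(x_i,r_i))\vphi(r_i/s)$ to $D_s(\nu,\cC)$. The doubles are disjoint, so the first inequality follows.

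For the second one, assume that $P=P_s(\nu)$ is finite. Below, ``heavy'' refers to $\nu$ and the scale $s$.

\emph{The codebook.} Since $\vphi(0+)=0$, the radii of heavy balls are bounded away from zero. We choose heavy balls $B(x_j,r_j)$ one after another. At step $j$, the candidates are the heavy balls whose doubles miss the doubles of all balls chosen earlier. We pick a candidate whose radius is at most twice the infimum of the radii of all candidates. A packing contains at most $Ps^{-m}$ heavy balls, so the procedure stops after $n\le Ps^{-m}$ steps. Let $\cC=\{0,x_1,\dots,x_n\}$.

Let $B(x,r)$ be heavy, and let $j$ be the first index for which $B(x,2r)$ meets $B(x_j,2r_j)$. Then $B(x,r)$ was a candidate at step $j$. Hence $r_j\le2r$ and $d(x,\cC)\le6r$. Consequently, with $\rho(x)=d(x,\cC)/8$,
\begin{equation}\label{light}
\text{no ball }B(x,\rho(x)),\ x\notin\cC,\text{ is heavy.}
\end{equation}

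\emph{A Whitney covering.} Let $W\subset E\setminus\cC$ be maximal with the property that the balls $B(x,\rho(x)/4)$, $x\in W$, are disjoint. Then $W$ is countable. The function $\rho$ is $\frac18$-Lipschitz. So for each $y\notin\cC$ there is an $x\in W$ with
$$
\|x-y\|\le\tfrac14(\rho(x)+\rho(y))\le\tfrac12\rho(x)+\tfrac1{32}\|x-y\|.
$$
It follows that $y\in B(x,\rho(x))$ and $d(y,\cC)\le9\rho(x)$. Therefore
\begin{equation}\label{whit}
D_{9s}(\nu,\cC)\le\sum_{x\in W}\nu\bigl(B(x,\rho(x))\bigr)\,\vphi(\rho(x)/s).
\end{equation}

Fix $x\in W$ and consider those $x'\in W$ for which $B(x',2\rho(x'))$ meets $B(x,2\rho(x))$. They satisfy $|\rho(x)-\rho(x')|\le\frac14(\rho(x)+\rho(x'))$, that is, $\frac35\le\rho(x')/\rho(x)\le\frac53$. The balls $B(x',\frac3{20}\rho(x))$ are thus disjoint and contained in $B(x,(\frac{16}3+\frac3{20})\rho(x))$. Comparing volumes, there are at most $37^d$ such points $x'$, including $x$ itself.

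By greedy colouring, $W$ splits into $37^d$ classes such that within each class the balls $B(x,2\rho(x))$ are disjoint. By \eqref{light}, each class contributes at most $P$ to \eqref{whit}. Hence $D_{9s}(\nu,\cC)\le37^dP$, while $(9s)^m|\cC|\le9^mP+(9s)^m$.
\end{proof}

\begin{lemma}\label{few}
Let $K$ be thin and $0<Ms\le1$. A packing with radii at least $Ms$ has at most $4^dc_K(Ms)^{-m}$ members whose doubles meet $K^{Ms}$. Consequently,
\begin{equation}\label{remove}
\Theta(\mu)=\Theta(\mu|_{K^c})\le\limsup_{s\dto0}F_s(\mu|_{K^c},1).
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in B(x_i,2r_i)\cap K^{Ms}$. On the segment from $z$ to $x_i$ there is a point $z_i$ with $\|z_i-z\|\le Ms$ and $B(z_i,Ms)\subset B(x_i,2r_i)$. The balls $B(z_i,Ms)$ are disjoint. Each of them lies in a ball of radius $4Ms$ around a point of a fixed $Ms$-net of $K$. So at most $4^d$ of them belong to each point of the net, which proves the first claim.

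It follows that $P^M_s(\mu|_{K^c})\le P^M_s(\mu)\le P^M_s(\mu|_{K^c})+4^dc_KM^{-m}$. This and Proposition \ref{pack} give \eqref{remove}.
\end{proof}

\section{Extension to general measures}\label{sec:general}

\begin{theo}\label{defect}
Let $\mu$ be a finite $m$-rectifiable measure, write $\Theta=\Theta(\mu)$, and let $\kappa>0$. Then $\liminf_{s\dto0}F_s(\mu,\kappa)\ge L(\kappa)$, and
$$
L(\kappa)+(1\wedge\kappa)\,\Theta\ \le\ \limsup_{s\dto0}F_s(\mu,\kappa)\ \le\ L(\kappa)+C_d(1\vee\kappa)\,\Theta.
$$
If $\Theta<\infty$, all these quantities are finite.
\end{theo}

\begin{proof}
The sets $K_n=\bigcup_{j\le n}f_j([0,1]^m)$ are thin, with $\mu(K_n^c)\to0$ and $L_{K_n}(\kappa)\uparrow L(\kappa)$. The first claim follows from $F_s(\mu,\kappa)\ge F_s(\mu|_{K_n},\kappa)$ and Proposition \ref{compact}.

\emph{The upper bound.} Let $\nu\le\mu$. In any packing, the balls of radius less than $Ms$ contribute at most $\vphi(M)\nu(E)$ to the sum defining $P_s(\nu)$. So Proposition \ref{pack} gives
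\begin{equation}\label{small}
\limsup_{s\dto0}F_s(\nu,1)\le C_d\Bigl(\vphi(M)\,\nu(E)+\limsup_{s\dto0}P^M_s(\mu)\Bigr).
\end{equation}
The choice $\nu=\mu$ proves the finiteness claim. Now take $\nu=\mu|_{K_n^c}$. By subadditivity, \eqref{scale} and Proposition \ref{compact},
$$
\limsup_{s\dto0}F_s(\mu,\kappa)\le L(\kappa)+C_d(1\vee\kappa)\Bigl(\vphi(M)\,\mu(K_n^c)+\limsup_{s\dto0}P^M_s(\mu)\Bigr).
$$
Let first $n\to\infty$ and then $M\to\infty$.

\emph{The lower bound.} Let $K=K_n$ and $0<Ms\le1$. We split the cost of a codebook $\cC$ as
$$
\bigl[D_s(\mu|_K,\cC)+\kappa s^m|\cC\cap K^{Ms}|\bigr]+\bigl[D_s(\mu|_{K^c},\cC)+\kappa s^m|\cC\setminus K^{Ms}|\bigr].
$$
The first bracket is bounded below by \eqref{t3}. For the second one, take a packing with radii at least $Ms$ and discard the members whose doubles meet $K^{Ms}$. By Lemma \ref{few}, this lowers the sum defining $P^M_s(\mu)$ by at most $4^dc_KM^{-m}$. Each remaining ball $B(x_i,r_i)$ lies in $K^c$. Either its double contains a point of $\cC\setminus K^{Ms}$, or it contributes at least $\mu(B(x_i,r_i))\vphi(r_i/s)$ to $D_s(\mu|_{K^c},\cC)$. Optimizing over packings and codebooks, we obtain
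$$
F_s(\mu,\kappa)\ge F_s(\mu|_K,\kappa)+(1\wedge\kappa)\,P^M_s(\mu)-(\kappa+4^d)\,c_KM^{-m}.
$$
The first term on the right converges to $L_K(\kappa)$. Take the upper limit as $s\dto0$, then let $M\to\infty$, and finally let $n\to\infty$.
\end{proof}

\begin{remark}\label{re:bounded}
If $\vphi$ is bounded, then \eqref{remove} gives $\Theta(\mu)\le\mu(K_n^c)\sup\vphi$ for all $n$. So $\Theta(\mu)=0$.
\end{remark}

\begin{remark}\label{re:quant}
Let $\vphi(t)=t^p$ and $\Theta(\mu)=0$, and fix $\eps>0$. By \eqref{small}, every $\nu\le\mu$ of sufficiently small mass has $F_s(\nu,1)<\eps$ for small $s$. With $s=(\eps/N)^{1/m}$, its $N$-point $L^p$-error is at most $\eps^{1/p+1/m}N^{-1/m}$ for large $N$. This is the $(p,m)$-quantizability of \cite{Ay}. By Theorem \ref{main}, it is therefore necessary for \eqref{formula}.
\end{remark}

\section{The point allocation problem}\label{sec:alloc}

From now on $\mu$ is again the law of $X$, and we assume it to be $m$-rectifiable. We abbreviate $\delta(N)=\delta(N|X,\vphi)$ and put
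$$
n(s)=\inf\{|\cC|:D_s(\mu,\cC)\le1\}\in\IN\cup\{\infty\}.
$$
Then $n(s)\le N$ implies $\delta(N)\le s$, and $\delta(N)<s$ implies $n(s)\le N$. Using these implications with $s=(b/N)^{1/m}$ and with $N=\lfloor bs^{-m}\rfloor$, for arbitrary $b>0$, we find
\begin{equation}\label{invert}
\begin{split}
\limsup_{N\to\infty}N\delta(N)^m&=\limsup_{s\dto0}s^mn(s),\\
\liminf_{N\to\infty}N\delta(N)^m&\ge\liminf_{s\dto0}s^mn(s).
\end{split}
\end{equation}
Moreover, by definition,
\begin{equation}\label{weak}
F_s(\mu,\kappa)\le1+\kappa\,s^mn(s).
\end{equation}

By concavity of $\bar g_T$, the function $L$ is either identically infinite, and then $I=\infty$, or finite everywhere. In the latter case it is increasing and concave, and Proposition \ref{unif} and dominated convergence give $L(0+)=0$ and $L(\kappa)/\kappa\to0$ as $\kappa\to\infty$. Hence $I<\infty$ in that case, and the supremum in \eqref{defI} is attained if $I>0$.

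To meet the constraint $D_s\le1$ we use different penalties on different parts of the space. This avoids any assumption on the differentiability of $L$.

\begin{propo}\label{mix}
If $\Theta(\mu)=0$, then $I<\infty$ and $\limsup_{s\dto0}s^mn(s)\le I$.
\end{propo}

\begin{proof}
By Theorem \ref{defect}, $L$ is finite, and hence so is $I$. Fix $\kappa_0>0$ with $L(\kappa_0)<\frac12$. Let $\eps\in(0,\frac12)$, put $\kappa_i=(1+\eps)^i\kappa_0$, and choose $l\ge1$ with $L(\kappa_l)\le\eps\kappa_l$. The measure $A\mapsto L_A(\kappa_l)$ is finite and has no atoms. So there is a Borel partition $A_1,\dots,A_k$ of $E$ with $L_{A_j}(\kappa_l)\le\eps$ for all $j$.

Since $\Theta(\mu|_{A_j})=0$, Theorem \ref{defect} applies to each $\mu|_{A_j}$. For all small $s$ it provides codebooks $\cC_{j,i}$, $1\le j\le k$, $0\le i\le l$, with
\begin{equation}\label{cij}
D_s(\mu|_{A_j},\cC_{j,i})+\kappa_is^m|\cC_{j,i}|\le L_{A_j}(\kappa_i)+\eps/k.
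\end{equation}
For $\sigma\in\{0,\dots,l\}^k$ put
$$
\Delta_\sigma=\sum_jD_s(\mu|_{A_j},\cC_{j,\sigma_j}),\qquad n_\sigma=\sum_j|\cC_{j,\sigma_j}|.
$$
If $\Delta_\sigma\le1$, the union of these codebooks shows that $n(s)\le n_\sigma$.

Start at $\sigma=(0,\dots,0)$, where $\Delta_\sigma\le L(\kappa_0)+\eps<1$. Raise the entries one at a time from $0$ to $1$, then one at a time from $1$ to $2$, and so on. By \eqref{cij}, each step increases $\Delta_\sigma$ by at most $2\eps$.

If $\Delta_\sigma$ never exceeds $1$, we reach $\sigma=(l,\dots,l)$, and \eqref{cij} gives
$$
s^mn(s)\le(L(\kappa_l)+\eps)/\kappa_l\le\eps+\eps/\kappa_0.
$$
Otherwise, stop just before $\Delta_\sigma$ first exceeds $1$. Then $1-2\eps\le\Delta_\sigma\le1$, and all entries of $\sigma$ lie in $\{i,i+1\}$ for some $i<l$. Summing \eqref{cij} yields
$$
1-2\eps+\kappa_is^mn_\sigma\le L(\kappa_{i+1})+\eps\le1+\kappa_{i+1}I+\eps.
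$$
Thus $s^mn(s)\le(1+\eps)I+3\eps/\kappa_0$. Since $\kappa_0$ does not depend on $\eps$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. By \eqref{weak} and Theorem \ref{defect}, $\liminf_{s\dto0}s^mn(s)\ge(L(\kappa)-1)/\kappa$ for all $\kappa$. Now use \eqref{invert}. The criterion for $I>0$ holds because $L(\kappa)\uparrow\mu_c(E)\sup\vphi$ as $\kappa\to\infty$.

2. Combine assertion 1 with Proposition \ref{mix} and \eqref{invert}.

3. Assume \eqref{formula}, so that $\limsup_{s\dto0}s^mn(s)=I<\infty$. If $I>0$, choose $\kappa$ with $L(\kappa)=1+\kappa I$. Theorem \ref{defect} and \eqref{weak} give
$$
1+\kappa I+(1\wedge\kappa)\,\Theta(\mu)\le\limsup_{s\dto0}F_s(\mu,\kappa)\le1+\kappa I,
$$
so $\Theta(\mu)=0$. If $I=0$ and (P) holds, then $D_s(\mu,\cC)\le\eps^\alpha D_{\eps s}(\mu,\cC)$ for $\eps\in(0,1)$. Hence $F_s(\mu,1)\le\eps^\alpha+s^mn(\eps s)$, and the last term tends to $0$. So $\Theta(\mu)\le\eps^\alpha$ for every $\eps$.

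4. Replacing $\vphi$ by $c\vphi$ changes $\Theta$ by a factor between $1\wedge c$ and $1\vee c$. So one direction follows from assertion 2. For the other, assertion 3 applies if the limit is positive for some $c$. If it vanishes for all $c$, let $n_c(s)$ be the analogue of $n(s)$ for $c\vphi$. Then $F_s(\mu,1)\le1/c+s^mn_c(s)$ and $s^mn_c(s)\to0$. Thus $\Theta(\mu)\le1/c$ for all $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Clearly $\Theta^*\le\Theta$. Take a packing with radii at least $Ms$, and put $a_i=\mu(B(x_i,r_i))\vphi(r_i/s)$. Let $u\in(0,1]$ and $\tau=u^{1/(m+\alpha)}$. If $a_i\ge us^m$, then (P) gives
$$
\mu(B(x_i,r_i))\,\vphi\bigl(r_i/(\tau s)\bigr)\ge\tau^{-\alpha}us^m=(\tau s)^m,
$$
so this ball is heavy at scale $\tau s$. Therefore
$$
\sum_i\min\{s^m,a_i\}=s^m\int_0^1|\{i:a_i\ge us^m\}|\,du\le\sup_{t\le s}t^mH^M(t)\int_0^1u^{-\frac m{m+\alpha}}\,du.
$$
Hence $\Theta\le(1+m/\alpha)\Theta^*$, and the second equivalence follows from Theorem \ref{main}.

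If $\delta(N)=\mathcal O(N^{-1/m})$, then $\Theta<\infty$ by \eqref{invert}, \eqref{weak} and Theorem \ref{defect}. Conversely, if $\Theta<\infty$, there is a $b\ge1$ with $F_s(\mu,1)<b$ for small $s$. By (P) this implies $n(b^{1/\alpha}s)\le bs^{-m}$, and \eqref{invert} finishes the proof.
\end{proof}

\section{Moment conditions}\label{sec:moment}

In this section $m=d$. For $k\ge0$ let $A_k=\{x:2^k<\|x\|\le2^{k+1}\}$ and $w_k=\mu(A_k)$.

\begin{lemma}\label{annuli}
One has $\Theta(\mu)=0$ whenever
\begin{equation}\label{series}
\sum_{k\ge0}\ \inf_{r>0}\bigl[w_k\,\vphi(r)+(2^k/r)^d\bigr]<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\rho_k>0$ such that $b_k=w_k\vphi(\rho_k)+(2^k/\rho_k)^d$ is summable. Fix $J\in\IN$ and $s>0$. Since $2^k/\rho_k\to0$, only finitely many $k\ge J$ satisfy $s\rho_k<2^{k+1}$. For each of these, take an $s\rho_k$-net of $B(0,2^{k+1})$ with at most $(3\cdot2^{k+1}/(s\rho_k))^d$ points. Let $\cC$ consist of these nets and the origin. Then $d(\cdot,\cC)\le s\rho_k$ on $A_k$ for every $k\ge J$. With $K=B(0,2^J)$ we obtain
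$$
F_s(\mu|_{K^c},1)\le s^d+6^d\sum_{k\ge J}b_k.
$$
Apply \eqref{remove} and let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moment}]
For $u>0$ we have $0<\psi(u)<\infty$, and $\vphi(\psi(u))\le u$ by left continuity. By monotonicity, the integral in \eqref{test} converges if and only if $\sum_k(2^k/\psi(c\Psi(2^k)))^d$ does. If this is the case and $\IE\,\Psi(\|X\|)<\infty$, then the choice $r=\psi(c\Psi(2^k))$ verifies \eqref{series}. So \eqref{formula} holds.

Now suppose that \eqref{test} fails. For $j\in\IN$ put $\rho_{j,k}=2\psi(2^j\Psi(2^{k+1}))$. Then
$$
\vphi(\rho_{j,k})>2^j\Psi(2^{k+1})\qquad\text{and}\qquad\sum_k(2^k/\rho_{j,k})^d=\infty.
$$
The set $A_k$ contains a ball of radius $2^{k-2}$. So there is a $c_0>0$ such that, for all $k$ and all $\rho\le2^{k-4}$, it contains at least $c_0(2^k/\rho)^d$ disjoint balls of radius $2\rho$.

For each $j$, first choose finitely many indices $k$ with $c_0\sum(2^k/\rho_{j,k})^d\ge j$. Then choose $s_j\le1/j$ with $s_j^{-d}\in\IN$, so small that $s_j\rho_{j,k}\le2^{k-4}$ for these $k$. We obtain a packing of exactly $js_j^{-d}$ balls of the form $B(x,s_j\rho_{j,k})$ with $x\in A_k$. At the centre of each of them place an atom of mass $s_j^d\,2^{-j}/\Psi(2^{k+1})$. Let $\nu$ be the sum of all these atoms over all $j$. Then
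$$
\int\Psi(\|x\|)\,d\nu(x)\le\sum_jj2^{-j}<\infty,
$$
and in particular $\nu$ is finite. The balls of the $j$-th packing are heavy for $\nu$ at scale $s_j$, so $P_{s_j}(\nu)\ge j$.

Pick $\eps\in(0,1)$ with $\eps\nu(E)<1$, and let $X$ have the law
$$
\mu=\eps\nu+(1-\eps\nu(E))\,\cH^d|_{[0,1]^d}.
$$
Then $\IE\,\Psi(\|X\|)<\infty$ and $0<I<\infty$. By Proposition \ref{pack} and \eqref{weak}, we have $1+s_j^dn(s_j)\ge P_{s_j}(\mu)\ge\eps j$. The claim follows from \eqref{invert}.
\end{proof}

For densities that are roughly decreasing, no integrability assumption is needed. This is a counterpart, for general $\vphi$, of the result on radial laws in \cite{LP}.

\begin{coro}
Suppose that $\mu_s$ has bounded support and that, for some $b\in\IN$, one has $h(y)\le2^bh(x)$ whenever $\|y\|\ge2^b\|x\|\ge4^b$. Then $N^{1/d}\delta(N|X,\vphi)\to I^{1/d}\in[0,\infty]$.
\end{coro}

\begin{proof}
By Theorem \ref{main} we may assume that $I<\infty$, so that $L(1)<\infty$. Using \eqref{glow} with $v\,r^ds^d|\cC|=\frac12$ gives
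$$
t\,\bar g_E(1/t)\ge\inf_{r>0}\Bigl[\frac{t\,\vphi(r)}2+\frac1{2vr^d}\Bigr],\qquad t>0.
$$
For large $k$ and all $x\in A_{k-b-1}$ we have $w_k\le C2^{kd}h(x)$, with $C$ independent of $k$. Insert $t=h(x)$ and integrate over $A_{k-b-1}$. This bounds the $k$-th term of \eqref{series} by a constant multiple of $L_{A_{k-b-1}}(1)$. So Lemma \ref{annuli} applies.
\end{proof}

We close with lacunary laws in the spirit of \cite[Example 6.4]{GL}, for which the criterion can be evaluated completely.

\begin{example}\label{atoms}
Let $\vphi(t)=t^p$, $\|e\|=1$, and let $(a_k)$ be positive and decreasing. Let $\mu$ be a probability measure that is the sum of a compactly supported measure and of $\nu=\sum_{k\ge1}a_k2^{-kp}\delta_{2^ke}$. By \eqref{remove}, $\Theta(\mu)=\Theta(\nu)$.

The balls $B(2^ke,2^{k-3})$ have disjoint doubles. On the other hand, at most one member of a packing has the origin in its double. Any other member $B(x,r)$ contains at most two atoms of $\nu$, and $r<2^k$ if it contains $2^ke$. For the measure $\nu$ and $Ms\le\frac18$, we thus have
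$$
|\{k:8^{-p}a_k\ge s^{d+p}\}|\le H^M(s)\le1+|\{k:2a_k\ge s^{d+p}\}|.
$$
By Corollary \ref{count} and its proof, the quantization error is $\mathcal O(N^{-1/d})$ if and only if $k^{1+p/d}a_k$ is bounded. Zador's formula holds if and only if $k^{1+p/d}a_k\to0$.

If $a_k$ is proportional to $k^{-1-p/d}$, the error is $\mathcal O(N^{-1/d})$ but the formula fails. If $a_k$ is proportional to $k^{-1-p/d}/\log(k+1)$, the formula holds. In this last case the series \eqref{series} behaves like $\sum_ka_k^{d/(d+p)}$ and diverges. Hence $\IE\,\Psi(\|X\|)=\infty$ for every $\Psi$ that satisfies \eqref{test}.
\end{example}

\end{document}
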